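\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{flushleft}
{\bf\LARGE Continuity and exact values of the packing measure of self-similar sets with overlaps}

\medskip
{\small MSC: 28A78, 28A80}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Qiu showed that the packing measure of a self-similar set depends continuously on the iterated function system under the strong separation condition. We show that separation can be dropped altogether at the cost of a null set of systems. For almost every system on the line with similarity dimension $s<1$, and almost every orientation-preserving system in the plane with $s<2$, the packing measure of the attractor $K$ equals an explicit continuous function of the system, and $\cP^s(K\cap B(x,r))\ge(2r)^s$ for all small balls centered in $K$. The same holds in $\R^d$ when $s<d$ and any two contraction ratios have sum less than $1$. On the line we obtain closed formulae. In particular, the sets $\{\sum_{n\ge0}e_n4^{-n}:e_n\in\{0,1,u\}\}$, which Peres, Simon and Solomyak showed to have zero Hausdorff measure for almost every $u\in[3,6]$, have packing measure exactly $3(2u-2)^s$ for almost every such $u$.
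\end{abstract}

\section{Introduction}

This paper concerns the packing measure of self-similar sets that satisfy no separation condition. Throughout, $B(x,r)$ is an open ball. For $E\subset\R^d$ let $P^s_\delta(E)$ be the supremum of $\sum_k(2\varrho_k)^s$ over all countable disjoint families of balls $B(x_k,\varrho_k)$ with $x_k\in E$ and $\varrho_k\le\delta$. Put $P^s=\inf_{\delta>0}P^s_\delta$. The \emph{packing measure} of Tricot and Taylor \cite{Tri,TT} is
$$\cP^s(E)=\inf\Big\{\sum_kP^s(E_k): E\subset\bigcup_kE_k\Big\}.$$

Fix $d\ge1$ and $N\ge2$. Let $M_{all}$ be the space of all iterated function systems (IFS) $\ff=(f_1,\dots,f_N)$ on $\R^d$ of the form
$$f_i(x)=L_ix+t_i,\qquad L_i=r_iO_i,\quad 0<r_i<1,\quad O_i\in O(d),\quad t_i\in\R^d.$$
We give it the metric $D(\ff,\ff')=\max_i(\|L_i-L_i'\|+|t_i-t_i'|)$. The words ``almost every IFS'' refer to Lebesgue measure in the $r_i,t_i$ and Haar measure in the $O_i$. Let $K=K(\ff)$ be the attractor. Let $s=s(\ff)$ be the \emph{similarity dimension}, given by $\sum_ir_i^s=1$, and put $p_i=r_i^s$ and $r_*=\min_ir_i$.

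We use the usual symbolic notation. The set of words of length $n$ in $\{1,\dots,N\}$ is $W_n$. For $\ii=i_1\cdots i_n$ we write $f_\ii=f_{i_1}\circ\cdots\circ f_{i_n}$, $K_\ii=f_\ii(K)$, $r_\ii=r_{i_1}\cdots r_{i_n}$ and $p_\ii=r_\ii^s$. Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, with shift $\sigma$ and Bernoulli measure $\nu$ of weights $p_i$. The prefix of $\om\in\Sigma$ of length $n$ is $\om|n$. The coding map $\pi=\pi_\ff:\Sigma\to K$ is
\begin{equation}\label{series}
\pi\om=\sum_{n\ge1}L_{\om_1}\cdots L_{\om_{n-1}}t_{\om_n}.
\end{equation}
The natural measure $\lambda=\lambda_\ff=\nu\circ\pi^{-1}$ satisfies $\lambda=\sum_ip_i\,\lambda\circ f_i^{-1}$. Finally, $M_{SSC}\subset M_{OSC}$ are the sets of systems satisfying the strong separation condition and the open set condition.

For separated systems the \emph{packing measure function}
\begin{equation}\label{pmf}
\ff\mapsto\cP^{s(\ff)}(K(\ff))
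\end{equation}
is well understood. Olsen \cite{Ols1}, Mor\'an \cite{Mor} and Qiu \cite{Qiu} expressed it as a supremum of reciprocal densities of balls. Answering a question of Olsen \cite{Ols}, Qiu \cite{Qiu} deduced that it is continuous on $M_{SSC}$. Feng \cite{Fen} found an explicit formula for linear Cantor sets whose open set is an interval, and Llorente and Mor\'an \cite{LM} gave a convergent algorithm on $M_{SSC}$. Farkas and Fraser \cite{FF} asked whether $\cP^s(K)=P^s_\delta(K)$ for all small $\delta$. They proved this on $M_{SSC}$ and observed that it fails in general.

Outside $M_{OSC}$ the Hausdorff measure $\mathcal H^s(K)$ is always zero, by a theorem of Schief \cite{Sch}. Packing measure behaves differently. Peres, Simon and Solomyak \cite{PSS} proved that it is positive and finite for almost every member of various overlapping families, under a transversality hypothesis. Their basic example is
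$$K_u=\Big\{\sum_{n\ge0}e_n4^{-n}: e_n\in\{0,1,u\}\Big\},\qquad s=\frac{\log3}{\log4},$$
for which $\mathcal H^s(K_u)=0<\cP^s(K_u)<\infty$ for almost every $u\in[3,6]$. On the other hand, Orponen \cite{Orp} found self-similar sets with zero packing measure in their dimension. So the progress on the \emph{dimension} of overlapping sets, from Hochman's theorem \cite{Hoc} to the recent work on the exact overlaps conjecture \cite{OAI,KK}, does not determine the \emph{measure}. As far as we know, no positive value of the packing measure has been computed for a self-similar set of zero Hausdorff measure in its dimension.

\medskip
\textbf{Question.} \emph{What is the packing measure of a typical self-similar set with overlaps, and how does it depend on the IFS?}
\medskip

The function (\ref{pmf}) is very irregular when there are overlaps. For instance, $u\mapsto\cP^s(K_u)$ is discontinuous at every point of $[3,6]$ (see Section 4). We show that this irregularity is caused by a null set only. For $\ff\in M_{all}$ and $0<\delta\le1$ define
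$$\Pi_\delta(\ff)=\sup\Big\{\frac{(2r)^s}{\lambda(B(x,r))}: x\in K,\ 0<r\le\delta\Big\},\qquad \Pi(\ff)=\lim_{\delta\to0}\Pi_\delta(\ff).$$
Let $M$ be the open set of all $\ff\in M_{all}$ with $s(\ff)<d$ that satisfy at least one of the following:
\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $d=2$ and all the $f_i$ preserve orientation;
\item[(c)] $r_i+r_j<1$ for all $i\ne j$.
\end{itemize}
In Section 2 we define, by explicit conditions on $\ff$, an open set $M_0$ and a Borel set $M_*$ with $M_{SSC}\subset M_*\subset M_0\subset M_{all}$. Our main result is the following.

\begin{theorem}\label{T1}
Almost every $\ff\in M$ belongs to $M_*$. The function $\Pi$ is positive, finite and continuous on $M_0$, and
$$\cP^{s(\ff)}(K(\ff))=\Pi(\ff)\qquad\text{for all }\ff\in M_*.$$
In particular, the restriction of the packing measure function to a subset of full measure of $M$ is positive, finite and continuous.
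\end{theorem}

Since $M_{SSC}$ is open, this contains Qiu's theorem. The local modulus of continuity of $\Pi$ is $O(\varepsilon\log(1/\varepsilon))$, and $\Pi$ is locally Lipschitz when the contraction ratios are fixed. For $\ff\in M_*$ the number $s$ is the packing dimension of $K$, and hence also its Hausdorff dimension \cite{Fal2}.

Theorem \ref{T1} rests on a density theorem. It extends those of Olsen and Qiu to overlapping systems, and shows that the question of Farkas and Fraser has a positive answer almost everywhere in $M$.

\begin{theorem}\label{T2}
For each $\ff\in M_*$ there is $\delta_0>0$ such that, for all $0<\delta\le\delta_0$,
\begin{equation}\label{formula}
\cP^s(K)=P^s_\delta(K)=\max\Big\{\frac{(2r)^s}{\lambda(B(x,r))}: x\in K,\ r_*\delta\le r\le\delta\Big\}.
\end{equation}
Moreover $\cP^s|_K=\cP^s(K)\,\lambda$, and $\cP^s(K\cap B(x,r))\ge(2r)^s$ for every $x\in K$ and every $0<r\le\delta_0$.
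\end{theorem}

The result also holds inside smaller families, with a bound on the dimension of the exceptional set. By an \emph{analytic family} we mean a family of systems $\ff^\tau$, $\tau\in\Omega$, given by $f_i^\tau(x)=a_i(\tau)x+t_i(\tau)$ with $0<|a_i|<1$, of one of two kinds. Either the maps act on $\R$, the set $\Omega$ is an open interval and the coefficients are real-analytic; or the maps act on $\C$, the set $\Omega\subset\C$ is a domain and the coefficients are holomorphic. Following \cite{Hoc}, we call the family \emph{non-degenerate} if $\tau\mapsto\pi_\tau\om-\pi_\tau\om'$ is not identically zero whenever $\om_1\neq\om_1'$.

\begin{theorem}\label{T3}
{\rm(i)} For every non-degenerate analytic family and every $\beta>0$,
$$\dim_H\{\tau\in\Omega: s(\ff^\tau)\le\beta,\ \ff^\tau\notin M_*\}\le\beta.$$
{\rm(ii)} Fix linear parts $L_1,\dots,L_N$ satisfying {\rm(c)}. Then the set of translations $(t_1,\dots,t_N)\in\R^{dN}$ for which $\ff\notin M_*$ has Hausdorff dimension at most $dN-d+s$.
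\end{theorem}

No transversality is assumed in (i), so even the positivity of the packing measure goes beyond the setting of \cite{PSS}. For example, (i) applies to the attractors of $\{\tau z+1,\tau z-1\}$ on the whole disc $0<|\tau|<1/\sqrt2$.

On the line the maximum in (\ref{formula}) can be evaluated.

\begin{theorem}\label{T4}
Let $d=1$.

{\rm(i)} If $\ff\in M_0$ and $s<1$, then there are $n\ge1$, $A\subset W_n$, $\kappa\in\{1,2\}$ and eventually periodic $\om,\om'\in\Sigma$ such that
\begin{equation}\label{closed}
\Pi(\ff)=\frac{(\kappa\,|\pi\om-\pi\om'|)^s}{\sum_{\ii\in A}r_\ii^s}.
\end{equation}
The function $\Pi$ is real-analytic on an open dense subset of $M$.

{\rm(ii)} Let $f_i(x)=ax+t_i$ with $0<a<1/N$ and $t_1<\dots<t_N$. Suppose that $v=t_N-t_{N-1}$ is the largest of the differences $t_{i+1}-t_i$. Then $\Pi(\ff)=N(2v)^s$.
\end{theorem}

\begin{corollary}\label{C5}
Let $K_{a,u}=\{\sum_{n\ge0}e_na^n:e_n\in\{0,1,u\}\}$ and $s=\log3/\log(1/a)$. For each $0<a<1/3$,
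$$\cP^s(K_{a,u})=3\,(2u-2)^s$$
for all $u\ge2$ outside a set of Hausdorff dimension at most $s$. Also, $\cP^s(K_{a,3})=3\cdot4^s$ for almost every $a\in(0,1/3)$.
\end{corollary}

The case $a=1/4$ is the example of Peres, Simon and Solomyak. The sets $K_{a,3}$ are the $\{0,1,3\}$-sets studied by Pollicott and Simon \cite{PS}.

Qiu conjectured that (\ref{pmf}) is continuous on all of $M_{OSC}$. In that form the statement is too strong. By Feng's formula, or by Theorem \ref{T4}(ii), the attractor of $\{ax,\,ax+1-a\}$ has packing measure $2(2-2a)^s$ for $a<1/2$. This tends to $2$ as $a\uparrow1/2$, whereas $\cP^1([0,1])=1$. Theorem \ref{T1} shows that continuity does survive beyond $M_{SSC}$, and beyond $M_{OSC}$, once a null set is discarded.

We describe the idea of the proof. The inequality $\cP^s(K)\le\Pi(\ff)$ is always true. For the converse, we must show that the lightest ball, which may lie at a very special place in $K$, is reproduced near typical points with no extra mass coming from overlapping pieces. We first move the ball to the fixed point of $f_1$, and from there to typical points. The only obstruction to the first move is a closed shift-invariant subset $X(\ff)$ of $\Sigma$. Since this set depends on $\ff$, Fubini's theorem cannot be applied to it directly. Instead we apply a first-moment bound to countably many fixed sets that approximate it from outside. This shows that, for almost every $\ff$, a non-empty $X(\ff)$ would have entropy strictly smaller than its own entropy. The argument only needs a power bound, with an arbitrarily small exponent, for the chance that one given point is close to another first-level piece. This is why transversality can be avoided.

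Some ingredients are adapted from earlier work. Lemmas \ref{blow} and \ref{cont} follow the blow-up principle and the ball comparison of \cite{Qiu,Ols}. Lemma \ref{trans} is the transversality argument of Falconer \cite{Fal1} and Solomyak \cite{Sol}; see also \cite{BSS}. Passing to the first large derivative, as in Lemma \ref{analytic}, is a standard device that is also used in \cite{Hoc}. The reduction to endpoints of gaps in Section 4 is in the spirit of \cite{AS,Fen}.

Our method says nothing about $s\ge d$. For $d\ge3$, and for planar systems with reflections, we have not been able to remove condition (c).

\medskip
\textbf{Conjecture.} \emph{For every $d$, almost every $\ff\in M_{all}$ with $s(\ff)<d$ belongs to $M_*$.}
\medskip

Section 2 treats a single system and contains the proof of Theorem \ref{T2}. In Section 3 we turn to families and prove Theorems \ref{T3} and \ref{T1}. The exact values are computed in Section 4.

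\section{Density theorems for packing measure of self-similar sets with overlaps}

We begin with some uniform estimates. Let $V\subset M_{all}$ be compact. By (\ref{series}) there are constants $C\ge1$ and $0<r_0\le\rho<1$ such that, for all $\ff,\fg\in V$ and $\om\in\Sigma$,
\begin{equation}\label{unif}
r_0\le r_i\le\rho,\qquad \diam K\le C,\qquad |\pi_\ff\om-\pi_\fg\om|\le C\,D(\ff,\fg).
\end{equation}
Let $x=\pi\om$ and $0<r\le1$, and let $n$ be the least integer with $Cr_{\om|n}<r$. Then $K_{\om|n}\subset B(x,r)$ and $r_{\om|n}\ge r_0r/C$. Hence
\begin{equation}\label{lower}
\lambda(B(x,r))\ge c\,r^s\qquad(x\in K,\ 0<r\le1),
\end{equation}
with $c>0$ depending only on $V$.

The amount of separation at $\om\in\Sigma$ is measured by
$$\Delta(\om)=\dist\Big(\pi\om,\bigcup_{j\neq\om_1}K_j\Big),\qquad \Delta^*(\om)=\inf_{k\ge1}\Delta(1^k\om).$$
Here $1^k\om$ is $\om$ preceded by $k$ copies of the letter $1$. We add a subscript when the dependence on the system matters. By (\ref{unif}), both $\Delta$ and $\Delta^*$ are $2C$-Lipschitz in $\ff\in V$, and
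\begin{equation}\label{holder}
|\Delta(\om)-\Delta(\om')|\le C\rho^n,\quad |\Delta^*(\om)-\Delta^*(\om')|\le C\rho^n\quad\text{if }\om|n=\om'|n,\ n\ge1.
\end{equation}
For $\eta>0$, call a non-empty word $\ii$ \emph{$\eta$-bad} if $\Delta(\ii1^\infty)<\eta r_\ii$. Put
$$X(\ff)=\{\om\in\Sigma:\Delta^*(\sigma^n\om)=0\text{ for all }n\ge0\},\qquad S(\ff,\eta)=\sum_{\ii\ \eta\text{-bad}}p_\ii,$$
and define
$$M_0=\{\ff:X(\ff)=\emptyset\},\qquad M_*=\{\ff\in M_0:S(\ff,\eta)<1\text{ for some }\eta>0\}.$$
Under strong separation $\Delta$ is bounded away from zero, so $M_{SSC}\subset M_*$. We will see in Lemma \ref{exit} that $M_0$ is open. Since $S$ is lower semicontinuous in $\ff$ and non-decreasing in $\eta$, it follows that $M_*$ is a Borel set.

Write
$$R(\om,r)=\frac{(2r)^s}{\lambda(B(\pi\om,r))}$$
for the reciprocal density of a ball. With overlaps, the blow-up principle becomes an inequality.

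\begin{lemma}\label{blow}
For every ball $B$ and every letter $i$ we have $\lambda(f_iB)\ge p_i\lambda(B)$, with equality if $f_iB$ misses $K_j$ for all $j\ne i$. Consequently
$$R(i\om,r_ir)\le R(\om,r),$$
with equality if $r_ir\le\Delta(i\om)$.
\end{lemma}

\begin{proof}
We have $\lambda(f_iB)=p_i\lambda(B)+\sum_{j\neq i}p_j\lambda(f_j^{-1}f_iB)$. The $j$-th term of the sum vanishes if $f_iB\cap K_j=\emptyset$. For the last statement take $B=B(\pi\om,r)$, so that $f_iB=B(\pi(i\om),r_ir)$.
\end{proof}

\begin{lemma}\label{cont}
Let $0<\delta\le1$. Then
$$\Pi_\delta(\ff)=\max\{R(\om,r):\om\in\Sigma,\ r_*\delta\le r\le\delta\}\in(0,\infty).$$
The function $\Pi_\delta$ is continuous on $M_{all}$, with local modulus of continuity $O(\varepsilon\log(1/\varepsilon))$. It is locally Lipschitz when the contraction ratios are fixed.
\end{lemma}

\begin{proof}
If $r<r_*\delta$, then $r/r_{\om_1}<\delta$, and $R(\om,r)\le R(\sigma\om,r/r_{\om_1})$ by Lemma \ref{blow}. After finitely many such steps the radius lies in $[r_*\delta,\delta]$. The measure of an open ball is a lower semicontinuous function of its center and radius. So, by (\ref{lower}), $R$ is finite and upper semicontinuous on $\Sigma\times[r_*\delta,\delta]$, and the maximum is attained.

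Now let $\ff,\fg$ lie in a compact set $V$, and suppose that $\varepsilon=D(\ff,\fg)>0$ is small in terms of $V$ and $\delta$. Choose $(\om,r)$ with $r\in[r_0\delta,\delta]$ and $R_\ff(\om,r)=\Pi_\delta(\ff)$. Let $n$ be the least integer with $\rho^n\le\varepsilon$. Let $A$ be the set of $\ii\in W_n$ for which $K_\ii(\fg)$ meets $B'=B(\pi_\fg\om,r-3C\varepsilon)$. By (\ref{unif}), $K_\ii(\ff)\subset B(\pi_\ff\om,r)$ for all $\ii\in A$. Since $s$ and $\log p_i$ are smooth functions of the ratios, there is $C'=C'(V,\delta)$ such that
$$\lambda_\fg(B')\le\sum_{\ii\in A}p_\ii(\fg)\le e^{C'n\varepsilon}\sum_{\ii\in A}p_\ii(\ff)\le e^{C'n\varepsilon}\lambda_\ff(B(\pi_\ff\om,r))$$
and $(2(r-3C\varepsilon))^{s(\fg)}\ge e^{-C'\varepsilon}(2r)^{s(\ff)}$. Therefore
$$\Pi_\delta(\fg)\ge e^{-C'(n+1)\varepsilon}\,\Pi_\delta(\ff).$$
The roles of $\ff$ and $\fg$ can be exchanged, and $n=O(\log(1/\varepsilon))$. If $\ff$ and $\fg$ have the same ratios, the factor $e^{C'n\varepsilon}$ is not needed.
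\end{proof}

The next lemma explains the definition of $M_0$. For such systems, every small ball can be moved towards the fixed point of $f_1$ without decreasing its reciprocal density.

\begin{lemma}\label{exit}
Every $\ff_0\in M_0$ has a neighborhood $V\subset M_0$ and a number $\delta_0\in(0,1]$ with the following property. For all $\ff\in V$, $\om\in\Sigma$ and $0<r\le\delta_0$, there are $\om'\in\Sigma$ and $r'>0$ such that
\begin{equation}\label{move}
R(1^k\om',r_1^kr')\ge R(\om,r)\qquad\text{for all }k\ge0.
\end{equation}
In particular $\Pi=\Pi_\delta$ on $V$ for all $\delta\le\delta_0$. Thus $M_0$ is open, and $\Pi$ is positive, finite and continuous on $M_0$.
\end{lemma}

\begin{proof}
The open sets $\{\om:\Delta^*_{\ff_0}(\sigma^n\om)>0\}$, $n\ge0$, cover $\Sigma$. By compactness and continuity there are $n_0\ge0$, $b\in(0,1]$ and a compact neighborhood $V$ of $\ff_0$ such that
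$$\max_{0\le n\le n_0}\Delta^*_\ff(\sigma^n\om)\ge b\qquad(\ff\in V,\ \om\in\Sigma).$$
Hence $V\subset M_0$. Put $\delta_0=b\,r_0^{n_0}$.

Given $\ff$, $\om$ and $r\le\delta_0$, choose $n\le n_0$ such that $\om'=\sigma^n\om$ satisfies $\Delta^*(\om')\ge b$. Let $r'=r/r_{\om|n}$, so that $r'\le b$. Lemma \ref{blow} gives $R(\om',r')\ge R(\om,r)$. For every $k\ge1$ we have $r_1^kr'\le b\le\Delta(1^k\om')$. So the equality case of Lemma \ref{blow} gives, by induction, $R(1^k\om',r_1^kr')=R(\om',r')$. This proves (\ref{move}).

Since $r_1^kr'\to0$, we get $\Pi_\delta\ge\Pi_{\delta_0}$ for every $\delta\le\delta_0$, and the opposite inequality is trivial. The remaining assertions follow from Lemma \ref{cont}.
\end{proof}

The second condition in the definition of $M_*$ lets us pass from the fixed point of $f_1$ to typical points. Recall the lower density
$$\Theta^s_*(\lambda,x)=\liminf_{r\to0}\frac{\lambda(B(x,r))}{(2r)^s}.$$

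\begin{proposition}\label{dens}
Let $\ff\in M_*$. Then $\Theta^s_*(\lambda,x)\ge1/\Pi(\ff)$ for all $x\in K$, with equality for $\lambda$-almost every $x$.
\end{proposition}

\begin{proof}
The inequality follows from the definition of $\Pi$. Choose $\eta$ with $S(\ff,\eta)<1$, and let $z=\pi(1^\infty)$. Apply Lemma \ref{exit} to a ball at which the maximum $\Pi_{\delta_0}=\Pi$ is attained, and take $k$ large. This gives a ball $B=B(\pi\tilde\om,\varrho)$ with
\begin{equation}\label{light}
B\subset B(z,\eta),\qquad \lambda(B)\le(2\varrho)^s/\Pi.
\end{equation}
If a non-empty word $\jj$ is not $\eta$-bad, then $f_\jj B\subset B(\pi(\jj1^\infty),\eta r_\jj)$ misses $K_i$ for all $i\neq j_1$. So Lemma \ref{blow} and induction on the length give
\begin{equation}\label{free}
\lambda(f_\ii B)=p_\ii\lambda(B)\quad\text{whenever no suffix of $\ii$ is $\eta$-bad}.
\end{equation}
Here $\ii$ counts as a suffix of itself.

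Fix $0<\theta<1$ and choose $l$ with $C\rho^l\le\theta\varrho$. Consider the two-sided Bernoulli shift with weights $p_i$. Let $G$ be the set of sequences $(\om_k)_{k\in\mathbb Z}$ such that $\om_1\cdots\om_l=\tilde\om|l$ and none of the words $\om_{-m}\cdots\om_0$, $m\ge0$, is $\eta$-bad. The two conditions are independent, so $G$ has probability at least $p_{\tilde\om|l}\,(1-S(\ff,\eta))>0$. By ergodicity, for almost every sequence there are infinitely many $n\ge1$ such that its $n$-th shift lies in $G$.

Take such a sequence and such an $n$. Put $x=\pi(\om_1\om_2\cdots)$ and $\ii=\om_1\cdots\om_n$. No suffix of $\ii$ is $\eta$-bad, and $|f_\ii^{-1}x-\pi\tilde\om|\le\theta\varrho$. Hence $B(x,(1-\theta)r_\ii\varrho)\subset f_\ii B$. By (\ref{light}) and (\ref{free}),
$$\frac{\lambda(B(x,(1-\theta)r_\ii\varrho))}{(2(1-\theta)r_\ii\varrho)^s}\le\frac{1}{(1-\theta)^s\,\Pi}.$$
Thus $\Theta^s_*(\lambda,x)\le(1-\theta)^{-s}/\Pi$ for $\lambda$-almost every $x$. Let $\theta\to0$ along a sequence.
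\end{proof}

We now use the density theorem for packing measure \cite{SRT,Cut}. It states that if $\mu$ is a finite Borel measure on $\R^d$, $E$ is a Borel set and $0<b<\infty$, then
\begin{equation}\label{SRT}
\begin{split}
\Theta^s_*(\mu,\cdot)\ge b\text{ on }E\ &\Longrightarrow\ \mu(E)\ge b\,\cP^s(E),\\
\Theta^s_*(\mu,\cdot)\le b\text{ on }E\ &\Longrightarrow\ \mu(E)\le b\,\cP^s(E).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $E\subset K$ be a Borel set. By Proposition \ref{dens} and the first line of (\ref{SRT}), $\cP^s(E)\le\Pi\,\lambda(E)$. The second line, applied to a subset of $E$ of full $\lambda$-measure, gives the opposite inequality. Therefore
\begin{equation}\label{equal}
\cP^s|_K=\Pi(\ff)\,\lambda,\qquad \cP^s(K)=\Pi(\ff).
\end{equation}
Take $\delta_0$ from Lemma \ref{exit} and let $\delta\le\delta_0$. Since $\Pi=\Pi_\delta$, Lemma \ref{cont} identifies $\cP^s(K)$ with the maximum in (\ref{formula}). For $x\in K$ and $r\le\delta_0$ we get
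$$(2r)^s\le\Pi\,\lambda(B(x,r))=\cP^s(K\cap B(x,r)).$$
Summing this over a disjoint family of balls gives $P^s_\delta(K)\le\cP^s(K)$. The opposite inequality holds by definition.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

It remains to show that typical systems lie in $M_*$. We first reduce this to an estimate for one fixed coding.

\begin{proposition}\label{key}
Let $T$ be a compact metric space, $m$ a Borel probability measure on $T$, and $\tau\mapsto\ff^\tau$ a continuous map from $T$ to $M_{all}$. Suppose that there are $C_0,\gamma>0$ such that
\begin{equation}\label{H}
m\{\tau:\Delta_\tau(\om)\le\delta\}\le C_0\,\delta^\gamma\qquad\text{for all }\om\in\Sigma,\ \delta>0.
\end{equation}
Then $\ff^\tau\in M_*$ for $m$-almost every $\tau$.
\end{proposition}

\begin{proof}
Let $C$ and $\rho$ be the constants in (\ref{unif}) for the compact set $\{\ff^\tau:\tau\in T\}$.

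\emph{Step 1: an estimate for $\Delta^*$.} Let $0<\delta<1$, and let $k_0\ge1$ be the least integer with $\rho^{k_0}\le\delta$. If $\Delta^*_\tau(\om)\le\delta$, then $\Delta_\tau(1^k\om)\le2\delta$ for some $k\ge1$. If $k>k_0$, then (\ref{holder}) gives $\Delta_\tau(1^{k_0}\om)\le(2+C)\delta$. So in all cases $\Delta_\tau(1^k\om)\le(2+C)\delta$ for some $1\le k\le k_0$. Since $k_0=O(1+\log(1/\delta))$, it follows from (\ref{H}) that
\begin{equation}\label{H2}
m\{\tau:\Delta^*_\tau(\om)\le\delta\}\le C_1\,\delta^{\gamma/2}\qquad(\om\in\Sigma,\ \delta>0),
\end{equation}
with $C_1$ independent of $\om$ and $\delta$. (For $\delta\ge1$ this is trivial.)

\emph{Step 2: $X(\ff^\tau)$ is almost surely empty.} For a non-empty set $A\subset W_n$, let $A^k\subset W_{nk}$ be the set of concatenations of $k$ words of $A$. Put
$$Z_{A,k}(\tau)=\#\{\ii\in A^k:\Delta^*_\tau(\ii1^\infty)\le C\rho^{nk}\}.$$
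By (\ref{H2}), $\int Z_{A,k}\,dm\le C_1C^{\gamma/2}(\#A)^k\rho^{\gamma nk/2}$. Hence the series
$$\sum_{k\ge1}\frac{Z_{A,k}(\tau)}{k^2(\#A)^k\rho^{\gamma nk/2}}$$
converges for almost every $\tau$. There are only countably many pairs $(n,A)$. So for almost every $\tau$ the following holds \emph{simultaneously for all $n$ and all non-empty $A\subset W_n$}:
\begin{equation}\label{count}
Z_{A,k}(\tau)\le k^2(\#A)^k\rho^{\gamma nk/2}\qquad\text{for all large }k.
\end{equation}

Fix such a $\tau$, and suppose that $X=X(\ff^\tau)$ is not empty. Let $A_n=\{\om|n:\om\in X\}$. Since $\sigma X\subset X$, we have $A_{n+l}\subset A_nA_l$. Therefore the entropy
$$h=\lim_{n\to\infty}\frac1n\log\#A_n$$
exists and lies in $[0,\log N]$. Every $\ii\in A_{nk}$ belongs to $(A_n)^k$. It is also a prefix of a sequence at which $\Delta_\tau^*$ vanishes, so $\Delta^*_\tau(\ii1^\infty)\le C\rho^{nk}$ by (\ref{holder}). Thus $\#A_{nk}\le Z_{A_n,k}(\tau)$. Apply (\ref{count}) with $A=A_n$, take logarithms, divide by $nk$ and let $k\to\infty$. This gives
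$$h\le\frac1n\log\#A_n+\frac\gamma2\log\rho\qquad\text{for every }n.$$
Letting $n\to\infty$ we obtain $h\le h+\frac\gamma2\log\rho<h$, a contradiction. Hence $\ff^\tau\in M_0$.

\emph{Step 3: bad words have small weight.} The weights $p_i(\tau)$ are continuous and have sum $1$. So $T$ can be covered by finitely many open sets $T'$ for which $q=\sum_i\sup_{T'}p_i$ satisfies $q\rho^\gamma<1$. If $\ii\in W_n$ is $\eta$-bad for $\ff^\tau$, then $\Delta_\tau(\ii1^\infty)\le\eta\rho^n$. By (\ref{H}),
$$\int_{T'}S(\ff^\tau,\eta)\,dm\le\sum_{n\ge1}q^n\,C_0(\eta\rho^n)^\gamma=O(\eta^\gamma).$$
Hence $\inf_{\eta>0}S(\ff^\tau,\eta)=0$ for almost every $\tau$. Together with Step 2, this proves the proposition.
\end{proof}

We verify (\ref{H}) in two settings. It is enough to do so for small $\delta$. Call a Borel probability measure $m$ on a Euclidean space \emph{$\alpha$-Frostman} if it has compact support and $m(B(\tau,r))=O(r^\alpha)$ uniformly in $\tau$ and $r$.

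We use the following standard counting fact. Suppose that $0<q_i<1$ and $\sum_iq_i^\beta\le1$, and let $0<\eta<1$. Let $\Gamma(\eta)$ be the set of words $i_1\cdots i_n$ with
$$q_{i_1}\cdots q_{i_n}\le\eta<q_{i_1}\cdots q_{i_{n-1}}.$$
Every $\om\in\Sigma$ has exactly one prefix in $\Gamma(\eta)$, so $\sum_{\ii\in\Gamma(\eta)}q_\ii^\beta\le1$. Consequently
\begin{equation}\label{net}
\#\Gamma(\eta)\le(\eta\min_iq_i)^{-\beta}.
\end{equation}

\begin{lemma}\label{analytic}
Consider a non-degenerate analytic family. Let $Q\subset Q'$ be closed discs in $\C$ with a common center in $\Omega$ and different radii, such that the coefficients extend holomorphically to a neighborhood of $Q'$. Suppose that $q_i=\max_{Q'}|a_i|$ satisfy $\sum_iq_i^\beta\le1$ for some $\beta>0$. If $\alpha>\beta$, then {\rm(\ref{H})} holds for every $\alpha$-Frostman measure $m$ supported in $Q\cap\Omega$.
\end{lemma}

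\begin{proof}
For $\om_1\ne\om_1'$ put $F_{\om,\om'}(\tau)=\pi_\tau\om-\pi_\tau\om'$, where $\pi_\tau$ is defined on $Q'$ by the series (\ref{series}). These functions are uniformly bounded and holomorphic in the interior of $Q'$. By the identity theorem, none of them is identically zero there. If two sequences begin with the same word $\ii$, their images under $\pi_\tau$ differ by $O(q_\ii)$ on $Q'$. By Cauchy's estimates the same holds on $Q$ for each derivative in $\tau$.

In particular, $F^{(l)}_{\om,\om'}(\tau)$ is continuous in $(\om,\om',\tau)$ for each $l$. At every $\tau\in Q$ some derivative of $F_{\om,\om'}$ is non-zero. By compactness there are $k\ge1$ and $b>0$ such that
\begin{equation}\label{order}
\max_{0\le l\le k}|F^{(l)}_{\om,\om'}(\tau)|\ge b\qquad(\om_1\neq\om_1',\ \tau\in Q).
\end{equation}
Choose $0<\theta<1$ so small that
$$\gamma_0=\alpha(1-\theta)-2\theta-\beta>0.$$
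Fix $\om$; no constant below depends on it. For $0\le l<k$ and small $\eta>0$, let $E_l(\eta)$ be the set of $\tau\in Q$ for which there is $\om'$ with $\om_1'\ne\om_1$ and
$$|F^{(l)}_{\om,\om'}(\tau)|\le\eta,\qquad |F^{(l+1)}_{\om,\om'}(\tau)|>\eta^\theta.$$
We claim that
\begin{equation}\label{El}
m(E_l(\eta))=O(\eta^{\gamma_0}).
\end{equation}

Let $\tau\in E_l(\eta)$, and let $\ii$ be the prefix of the corresponding $\om'$ in $\Gamma(\eta)$. Put $G=F^{(l)}_{\om,\ii1^\infty}$. There is a constant $C_2$ such that $|G''|\le C_2$ on $Q$ and, when $\eta$ is small,
\begin{equation}\label{G}
|G(\tau)|\le C_2\eta,\qquad |G'(\tau)|\ge\tfrac12\eta^\theta.
\end{equation}
Cover $Q$ by $O(\eta^{-2\theta})$ squares of diameter at most $\eta^\theta/(2C_2)$. Suppose that $\tau,\tau'\in Q$ lie in the same square and satisfy (\ref{G}) for the same $\ii$. Then Taylor's formula gives
$$2C_2\eta\ge|G(\tau')-G(\tau)|\ge\tfrac12\eta^\theta|\tau'-\tau|-\tfrac12C_2|\tau'-\tau|^2\ge\tfrac14\eta^\theta|\tau'-\tau|.$$
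So $|\tau'-\tau|\le8C_2\eta^{1-\theta}$. By (\ref{net}), $E_l(\eta)$ is therefore covered by $O(\eta^{-\beta-2\theta})$ sets of diameter $O(\eta^{1-\theta})$. This proves (\ref{El}).

Now let $\eta_l=\delta^{\theta^l}$ for $0\le l\le k$, with $\delta$ so small that all $\eta_l<b$. Suppose that $\tau\in Q\cap\Omega$ and $\Delta_\tau(\om)\le\delta$. Then $|F_{\om,\om'}(\tau)|\le\eta_0$ for some $\om'$ with $\om'_1\neq\om_1$. By (\ref{order}), the inequality $|F^{(l)}_{\om,\om'}(\tau)|\le\eta_l$ fails for some $l\le k$. Let $l+1$ be the first index at which it fails. Since $\eta_{l+1}=\eta_l^\theta$, we have $\tau\in E_l(\eta_l)$. Summing (\ref{El}) over $l<k$ gives (\ref{H}) with $\gamma=\gamma_0\theta^k$.
\end{proof}

\begin{lemma}\label{trans}
Fix linear parts $L_1,\dots,L_N$ satisfying {\rm(c)}, and take $\tau=(t_1,\dots,t_N)\in\R^{dN}$ as the parameter. If $\alpha>dN-d+s$, then {\rm(\ref{H})} holds for every $\alpha$-Frostman measure $m$ on $\R^{dN}$.
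\end{lemma}

\begin{proof}
Let $\om_1=i\ne j=\om_1'$. By (\ref{series}), $\pi_\tau\om-\pi_\tau\om'=\Lambda\tau$ for a linear map $\Lambda=\Lambda_{\om,\om'}:\R^{dN}\to\R^d$. Given a unit vector $\xi\in\R^d$, take
$$t_i=(1-r_i)\xi,\qquad t_j=-(1-r_j)\xi,\qquad t_k=0\ \ (k\neq i,j).$$
All the maps then send the closed unit ball into itself, so this ball contains the attractor. Hence $\langle\xi,\pi_\tau\om\rangle\ge1-2r_i$ and $\langle\xi,\pi_\tau\om'\rangle\le-(1-2r_j)$. As $|\tau|\le2$, we get $|\Lambda^T\xi|\ge b$, where $b=\min_{k\ne l}(1-r_k-r_l)>0$. Since $\xi$ was arbitrary, $\ker\Lambda$ has dimension $dN-d$, and $\dist(\tau,\ker\Lambda)\le|\Lambda\tau|/b$ for all $\tau\in\R^{dN}$.

Use (\ref{net}) with $q_i=r_i$ and $\beta=s$. If $\tau\in\operatorname{supp}m$ and $\Delta_\tau(\om)\le\delta$, then $|\Lambda_{\om,\ii1^\infty}\tau|=O(\delta)$ for some $\ii\in\Gamma(\delta)$ with $i_1\ne\om_1$. So these $\tau$ lie within $O(\delta)$ of $O(\delta^{-s})$ subspaces of dimension $dN-d$. They are covered by $O(\delta^{-s-dN+d})$ balls of radius $O(\delta)$. This gives (\ref{H}) with $\gamma=\alpha-(dN-d+s)$.
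\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use Frostman's lemma \cite[Theorem 8.8]{Mat}: a Borel set of Hausdorff dimension greater than $\alpha$ contains the support of an $\alpha$-Frostman measure.

(i) Let $E$ be the Borel set in the statement, and suppose that $\beta<\beta'<\alpha<\dim_HE$. At each $\tau\in E$ we have $\sum_i|a_i(\tau)|^{\beta'}<1$. So $\tau$ is the center of discs $Q\subset Q'$ as in Lemma \ref{analytic}, with $\beta'$ in place of $\beta$. Countably many of the discs $Q$ cover $E$, and one of them satisfies $\dim_H(E\cap Q)>\alpha$. Take an $\alpha$-Frostman measure $m$ supported in $E\cap Q$. By Lemma \ref{analytic} and Proposition \ref{key}, $\ff^\tau\in M_*$ for $m$-almost every $\tau$. This contradicts $m(E)=1$.

(ii) If the exceptional set had dimension greater than $dN-d+s$, it would support an $\alpha$-Frostman measure with $\alpha>dN-d+s$. Lemma \ref{trans} and Proposition \ref{key} give the same contradiction.
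\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The assertions about $\Pi$ are contained in Lemma \ref{exit} and (\ref{equal}). We must show that the Borel set $M\setminus M_*$ is null.

In case (c), fix the linear parts. Since $s<d$, Theorem \ref{T3}(ii) shows that the exceptional translations form a Lebesgue null set, and Fubini's theorem applies. Case (a) is contained in case (c), because $s<1$ implies $\sum_ir_i<1$.

In case (b), write $f_i(z)=\tau c_iz+t_i$, where $c_1=1$ and $\tau,c_2,\dots,c_N\in\C\setminus\{0\}$. Fix the $c_i$ and $t_i$. Discarding a null set, we may assume that the $t_i$ are distinct. We obtain an analytic family on the domain $0<|\tau|<1/\max_i|c_i|$. It is non-degenerate, because $\pi_\tau\om-\pi_\tau\om'\to t_{\om_1}-t_{\om_1'}$ as $\tau\to0$. By Theorem \ref{T3}(i) with $\beta\uparrow2$, the set of $\tau$ with $s(\ff^\tau)<2$ and $\ff^\tau\notin M_*$ has zero area. Fubini's theorem completes the proof.
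\end{proof}

\section{Exact values of the packing measure}

When $s<1$, an extremal ball cannot cut through the attractor. This is true in every ambient dimension.

\begin{lemma}\label{gap}
Let $\ff\in M_0$ with $s<1$, and let $\delta_0$ be as in Lemma \ref{exit}. Suppose that $B=B(x,r)$ satisfies $x\in K$, $r\le\delta_0$ and $(2r)^s=\Pi(\ff)\lambda(B)$. Then $K\cap B$ is at positive distance from $\R^d\setminus B$, and $\lambda(B)=\sum_{\ii\in A}p_\ii$ for some $n$ and some $A\subset W_n$.
\end{lemma}

\begin{proof}
Let $y\in K$ satisfy $|y-x|=r-h$ with $0<h<r/2$. Then $B(y,h)\subset B\setminus B(x,r-2h)$. Since $B$ is extremal,
$$\lambda(B(x,r-2h))\ge(1-2h/r)^s\lambda(B)\ge(1-2h/r)\lambda(B).$$
Together with (\ref{lower}), this gives $c\,h^s\le\lambda(B(y,h))\le2h/r$. So $h\ge(cr/2)^{1/(1-s)}$, which proves the first assertion. For large $n$, each $K_\ii$ with $\ii\in W_n$ is therefore either contained in $B$ or disjoint from it. Let $A$ be the set of words of the first kind.
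\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Call $y\in K$ an \emph{endpoint} if it is isolated in $K$ from the left or from the right. We first note that every endpoint has an eventually periodic coding. Each of $\min K$ and $\max K$ is the image of one of these two points under some $f_i$. Iterating this relation gives eventually periodic codings for both. If $y=\pi\om$ is any endpoint, then for large $n$ it is the minimum or the maximum of $K_{\om|n}$. So it is the image of $\min K$ or $\max K$ under $f_{\om|n}$.

By Lemmas \ref{cont} and \ref{exit} there is a ball $B=(x-r,x+r)$ as in Lemma \ref{gap} with $r\le\delta_0/2$. No ball centered in $K$ with radius in $(r,\delta_0]$ can have the same intersection with $K$, since its reciprocal density would exceed $\Pi$. In particular, at least one of the points $x\pm r$ lies in $K$. By Lemma \ref{gap}, any such point is an endpoint.

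If both points lie in $K$, then $2r$ is the distance between two endpoints. Otherwise we may assume by symmetry that $y=x+r\in K$ and $x-r\notin K$. Suppose that $K$ contained points $x'<x$ arbitrarily close to $x$. Then $B(x',y-x')$ would be a larger ball with the same intersection with $K$, which is impossible. So $x$ is an endpoint, and $2r=2|y-x|$. In both cases Lemma \ref{gap} gives (\ref{closed}).

The set $M\cap M_0$ is open, and it is dense in $M$ by Theorem \ref{T1}. There are countably many choices of $(n,A,\kappa,\om,\om')$. For each of them, (\ref{closed}) holds on a relatively closed subset of $M\cap M_0$, and these subsets cover $M\cap M_0$. By Baire's theorem the union of their interiors is dense. On each interior $\pi\om\ne\pi\om'$, because $\Pi>0$, so the right side of (\ref{closed}) is real-analytic there.

(ii) Here $a^s=1/N$ and $s<1$. Let $y=\pi(N^\infty)$, so that
$$y-\pi\om=\sum_{k\ge0}a^k(t_N-t_{\om_{k+1}}).$$
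If this is less than $va^n$, then $\om_1=\dots=\om_{n+1}=N$. Hence $\lambda(B(y,va^n))\le N^{-n-1}$ for all $n$, which gives $\Pi\ge N(2v)^s$.

For the opposite inequality, fix a letter $i$ and list the digits $t_j$ in order of increasing distance from $t_i$, with ranks $0,\dots,N-1$. The digit of rank $k$ is within $kv$ of $t_i$. Now fix $\om$ and let $\om'$ be random with law $\nu$. Let $\xi_n$ be the rank of $t_{\om'_{n+1}}$ with respect to $t_{\om_{n+1}}$. The $\xi_n$ are independent and uniformly distributed on $\{0,\dots,N-1\}$, and
$$|\pi\om-\pi\om'|\le vY,\qquad Y=\sum_{n\ge0}\xi_na^n.$$
We claim that
\begin{equation}\label{Y}
\mathbb P(Y<w)\ge\varphi(w):=\min\{1,w_+^s/N\}\qquad(w\in\R).
\end{equation}

Define a monotone operator $\Phi$ on functions by
$$\Phi\psi(w)=\frac1N\sum_{k=0}^{N-1}\psi\Big(\frac{w-k}a\Big).$$
Then $\Phi\varphi(w)=\frac1N\sum_{k=0}^{N-1}\min\{1,(w-k)_+^s\}$. For $w\le1$ this equals $\varphi(w)$. For $1\le w\le N$ it is at least $w/N\ge w^s/N$. For $w\ge N$ it equals $1$. Thus $\Phi\varphi\ge\varphi$, and so $\Phi^n\varphi\ge\varphi$ for all $n$.

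The function $\varphi$ is the distribution function of a bounded random variable $Y_0$, which we take independent of the $\xi_n$. Then $\Phi^n\varphi$ is the distribution function of $\sum_{k<n}\xi_ka^k+a^nY_0$, and these variables converge to $Y$. Hence
$$\mathbb P(Y\le w)\ge\limsup_{n\to\infty}\Phi^n\varphi(w)\ge\varphi(w).$$
Since $\varphi$ is continuous, (\ref{Y}) follows. It gives $\lambda(B(x,r))\ge(r/v)^s/N$ for all $x\in K$ and $r\le v$. Therefore $\Pi\le N(2v)^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Fix $a<1/3$ and regard $u\in\R$ as the parameter. For $\om_1\ne\om_1'$ we can write
\begin{equation}\label{AB}
\pi_u\om-\pi_u\om'=I+Ju,
\end{equation}
where $I$ and $J$ are power series in $a$ with coefficients in $\{0,\pm1\}$. At least one of them has non-zero constant term, and that one does not vanish because $a<1/2$. So the family is non-degenerate. For $u\ge2$ we may apply Theorem \ref{T4}(ii) with $v=u-1$. The first assertion now follows from Theorem \ref{T3}(i) with $\beta=s$ and Theorem \ref{T1}.

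For the second assertion, fix $u=3$ and take $a$ as the parameter. The differences (\ref{AB}) are power series in $a$ with non-zero constant term, so this family is also non-degenerate. Apply the same three theorems, letting $\beta\uparrow1$.
\end{proof}

\textbf{Remark.} The null set in Theorem \ref{T1} and Corollary \ref{C5} cannot be omitted. Take $a=1/4$ and $3\le u\le6$. The difference set $K_u-K_u$ is generated by the digits $0,\pm1,\pm(u-1),\pm u$, whose consecutive differences are at most $2u/3$. So it is the whole interval $[-4u/3,4u/3]$, which contains $4$. Hence the first-level pieces with digits $0$ and $1$ intersect. This means that (\ref{AB}) vanishes for some pair $\om,\om'$ with $I\neq0$, and therefore with $J\ne0$.

Truncating $I$ and $J$ after $n$ terms gives parameters $u_n\to u$ at which two distinct words of length $n$ define the same map. Then $K_{u_n}$ is generated by $3^n-1$ maps of ratio $4^{-n}$, so $\cP^s(K_{u_n})=0$. Thus $u\mapsto\cP^s(K_u)$ vanishes on a dense subset of $[3,6]$, although it equals $3(2u-2)^s$ almost everywhere.

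\end{document}
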